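\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[mathcal]{eucal}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\tos}{\rightrightarrows}
\DeclareMathOperator{\clconv}{cl\,conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Locally uniformly monotone operators and continuous resolvents in
       non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In a suitably renormed reflexive space, the duality mapping is locally
  uniformly monotone and gives each maximal monotone operator a
  single-valued continuous resolvent. No renorming achieves this in a
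  non-reflexive space, and some spaces have no strictly convex norm at all.
  We show that these obstructions concern subdifferentials only. Every real
  Banach space carries an everywhere defined, bounded, coercive and locally
  uniformly monotone operator, as close as one wishes to a duality mapping.
  Relative to this operator, every maximal monotone operator of Gossez
  type~(D) has everywhere defined, single-valued and norm-continuous
  resolvents. This property characterizes the class, and pointwise
  convergence of the resolvents is equivalent to convergence of the graphs.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space with dual $X^*$, and $X$ is
regarded as a subspace of $X^{**}$. We write
\[
 \pi(x,x^*):=\inner{x}{x^*},\qquad \pi_*(x^*,x^{**}):=\inner{x^*}{x^{**}}
\]
for the duality products of $X\times X^*$ and $X^*\times X^{**}$. An operator
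$T:X\tos X^*$ is identified with its graph. It is \emph{monotone} when
\[
 \inner{x-y}{x^*-y^*}\geq 0,\qquad \forall (x,x^*),(y,y^*)\in T,
\]
\emph{strictly monotone} when, in addition, equality forces $x=y$, and
\emph{maximal monotone} when it is monotone and has no proper monotone
extension. We call a monotone operator $T$ \emph{locally uniformly monotone}
if for each $x\in X$ and $\varepsilon>0$ there is $\delta>0$ such that
\[
 (x,x^*),(y,y^*)\in T,\quad \inner{x-y}{x^*-y^*}<\delta
 \quad\Longrightarrow\quad \|x-y\|<\varepsilon .
\]
Such an operator is strictly monotone.

In reflexive spaces, most of the theory of monotone operators is derived from
the duality mapping $J=\partial\frac12\|\cdot\|^2$. By Troyanski's theorem
and Asplund's averaging method~\cite{Troy71,Asp67}, a reflexive space can be
renormed so that both $X$ and $X^*$ are locally uniformly rotund. Then $J$ is
locally uniformly monotone, and the work of Minty, Browder, Rockafellar,
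Brezis, Crandall, Pazy and Attouch gives the following picture.

\begin{theorem}[\cite{Minty62,Brow68,Rock70,BCP70,Att84}]\label{th:classical}
  Let $X$ be reflexive, with $X$ and $X^*$ locally uniformly rotund. A
  monotone operator $T:X\tos X^*$ is maximal if and only if $T+J$ is onto.
  In this case $(T+J)^{-1}$ is single-valued and norm-continuous. A sequence
  of maximal monotone operators converges to $T$ in the sense of graphs if
  and only if the corresponding resolvents converge pointwise.
\end{theorem}

General maximal monotone operators on non-reflexive spaces behave much worse.
Gossez~\cite{Gos72} found a coercive one whose range is not dense, and
recently Yang~\cite{Yang26} and Bo\c{t}~\cite{Bot26} showed that Rockafellar's
sum theorem fails for them. The well-behaved ones are those of Gossez
type~(D)~\cite{Gos71}, a class which contains all subdifferentials of proper,
convex and lower semicontinuous (l.s.c.) functions. Marques Alves and
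Svaiter~\cite{MASvD} proved that a maximal monotone operator $T$ is of
type~(D) exactly when it is of Simons' \emph{type~(NI)}~\cite{Sim96}, that is,
\begin{equation}\label{eq:ni}
 \inf_{(y,y^*)\in T}\inner{y^*-x^*}{y-x^{**}}\leq 0,\qquad
 \forall (x^*,x^{**})\in X^*\times X^{**}.
\end{equation}
We shall work with~\eqref{eq:ni}.

Building on Fitzpatrick's convex representations~\cite{Fitz88} and on the
reflexive criterion of Burachik and Svaiter~\cite{BuSv03}, Marques Alves and
Svaiter asked in~\cite{MASvBR,MASvConj} which convex functions represent
maximal monotone operators in a general Banach space. The criterion
of~\cite{MASvConj} restricts the domain of the function. That
of~\cite{MASvBR} involves the bidual, and it leads to the following
description of the class (NI).

\begin{theorem}[\cite{MASvBR,MASvNew,MASvSurj}]\label{th:mas}
  For $T:X\tos X^*$ the following are equivalent:
  \begin{enumerate}
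  \item $T$ is maximal monotone of type (NI);
  \item $T=\{h=\pi\}$ for some convex l.s.c.\ function $h$ on $X\times X^*$
        such that $h\geq\pi$ and $h^*\geq\pi_*$;
  \item $T$ is closed and monotone, and $T(\cdot+z)+J$ has dense range for
        every $z\in X$.
  \end{enumerate}
\end{theorem}

Item 3 produces approximate solutions only. They need not converge, and exact
solutions need not exist or be unique. Accordingly, the existing substitutes
for the resolvent use an enlargement of $J$~\cite{Gos71,MASvSurj} or pass to
the bidual~\cite{MASvMY,BGMA}.

Two classical facts show that a better norm, or a better convex function in
place of $\frac12\|\cdot\|^2$, cannot repair this. The first concerns
existence. If $J$ is onto, then $X$ is reflexive by James'
theorem~\cite{James64}, and the same holds for the subdifferential of any
continuous convex function of superlinear growth~\cite{OrRG12}. The second
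concerns uniqueness. An everywhere defined, strictly monotone subdifferential
yields an equivalent strictly convex norm, and there is no such norm on
$\ell^\infty(\Gamma)$ for uncountable $\Gamma$~\cite{Day55}, nor on
$\ell^\infty/c_0$~\cite{Bour80}. Even $\ell^\infty$ has no equivalent locally
uniformly rotund norm~\cite{DGZ93}. Neither fact says anything about monotone
operators which are not subdifferentials, so one may still ask:
\begin{quotation}
  \noindent
  Does every Banach space carry a locally uniformly monotone operator which
  gives all operators of type (NI) single-valued continuous resolvents?
\end{quotation}

We answer this question in the affirmative. Theorem~\ref{th:U} constructs, on
an arbitrary Banach space, an everywhere defined and locally uniformly
monotone operator $U$. Thus Troyanski's theorem holds for monotone operators
with no assumption on the space. We are not aware of an earlier proof that
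every Banach space carries even a strictly monotone operator with full domain.
Theorems~\ref{th:res} and~\ref{th:cont} show that, with $U$ in place of $J$,
existence, uniqueness, continuity and convergence of resolvents all extend to
operators of type (NI), and that this class cannot be enlarged.

The inverse of $U$ is explicit. We well-order the unit sphere, take the first
point in each slice determined by a functional, and average these points over
the depth of the slice. Choosing first elements is a device familiar from
Stone's proof of paracompactness~\cite{Stone48}. Monotonicity comes from a
triangular operator on $\ell^1$, a nonlinear relative of the one
in~\cite{Gos72}, which we estimate by the summation by parts used for upwind
difference schemes. The well-ordering also prevents mass from escaping in the
limit, and this takes the place of weak compactness. The use of Fenchel
duality and Fitzpatrick functions to obtain approximate solutions
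follows~\cite{SiZa04,ML08,MASvSurj}.

\section{Basic results and notation}

The conjugate of a function $h$ on $X\times X^*$ is
\[
 h^*(x^*,x^{**}):=\sup_{(y,y^*)\in X\times X^*}
 \inner{y}{x^*}+\inner{y^*}{x^{**}}-h(y,y^*),
\]
and $\delta_T$ denotes the indicator function of a set $T$. For a maximal
monotone $T$, let $\F_T$ be the family of convex l.s.c.\ functions
$h\geq\pi$ which agree with $\pi$ on $T$. Its smallest element~\cite{Fitz88}
and its largest element~\cite{BuSv02} are
\[
 \varphi_T(x,x^*):=\inner{x}{x^*}-\inf_{(y,y^*)\in T}\inner{x-y}{x^*-y^*},
 \qquad \Sf_T:=\clconv(\pi+\delta_T).
\]
Since $\Sf_T^*=(\pi+\delta_T)^*$, condition~\eqref{eq:ni} says precisely that
$\Sf_T^*\geq\pi_*$.

If $h\geq\pi$ is convex, then for $p=(x,x^*)$ and $q=(y,y^*)$,
\begin{equation}\label{eq:almost}
 \inner{x-y}{x^*-y^*}\geq -2\big[(h-\pi)(p)+(h-\pi)(q)\big].
\end{equation}
Indeed, the left-hand side equals $2\pi(p)+2\pi(q)-4\pi(\frac{p+q}{2})$, and
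$4\pi(\frac{p+q}{2})\leq 2h(p)+2h(q)$.

We use the Fenchel--Rockafellar duality theorem in the following form.

\begin{theorem}[\cite{Rock66}]\label{th:fr}
  Let $Z$ be a Banach space, let $h:Z\to\R\cup\{\infty\}$ be proper and
  convex, and let $g:Z\to\R$ be convex and continuous. Then
  \[
   \inf_{z\in Z}\,h(z)+g(z)=\max_{z^*\in Z^*}\,-h^*(z^*)-g^*(-z^*).
  \]
\end{theorem}

The next statement is the Minty--Browder theorem for maps from $X^*$ to $X$.
The usual argument needs no reflexivity here, and it is recalled in
Appendix~\ref{ap:b}.

\begin{proposition}\label{pr:mb}
  Let $A:X^*\to X$ be norm-continuous and monotone, and suppose that
  $\inner{Au}{u}/\|u\|\to\infty$ as $\|u\|\to\infty$. Then $A$ is onto.
\end{proposition}

Now let $(\Gamma,\prec)$ be a well-ordered set, and let $\ell^1_+(\Gamma)$ be
the cone of nonnegative summable functions on $\Gamma$. For
$m,n\in\ell^1_+(\Gamma)$ and $A\subset\Gamma$ put
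\[
 m(A):=\sum_{\gamma\in A}m(\gamma),\qquad |m|:=m(\Gamma),
\]
and
\[
 \rho(m,n):=\sup\{|m(A)-n(A)|\;:\;A\mbox{ is a final segment of }\Gamma\}.
\]
The sets $\emptyset$ and $\Gamma$ count as final segments. As $m(\gamma)$ is
the difference of the masses of two final segments, $\rho$ is a metric, and
$\rho(m,n)\leq\|m-n\|_1$. Fix $0<\theta\leq1$ and define
\begin{equation}\label{eq:V}
 V_m(\gamma):=|m|^2-\theta\,m(\{\beta\in\Gamma:\beta\succ\gamma\})^2,
 \qquad\gamma\in\Gamma.
\end{equation}
The construction rests on two facts. The first, proved in
Appendix~\ref{ap:a}, says that $m\mapsto V_m$ is uniformly monotone with
respect to $\rho$.

\begin{proposition}\label{pr:cubic}
  For all $m,n\in\ell^1_+(\Gamma)$,
  \[
   \sum_{\gamma\in\Gamma}\big(m(\gamma)-n(\gamma)\big)
   \big(V_m(\gamma)-V_n(\gamma)\big)\geq\frac{\theta}{6}\,\rho(m,n)^3 .
  \]
\end{proposition}

The second says that the weak metric $\rho$ is enough to control sequences in
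the positive cone. It fails for general linear orders.

\begin{proposition}\label{pr:complete}
  Every $\rho$-Cauchy sequence $(m_k)$ in $\ell^1_+(\Gamma)$ converges in the
  norm of $\ell^1(\Gamma)$.
\end{proposition}
\begin{proof}
  Initial segments are complements of final segments. Hence $m_k(I)$
  converges to some $G(I)$, uniformly over all initial segments $I$. In
  particular, $m(\gamma):=\lim_k m_k(\gamma)$ exists for every $\gamma$. We
  prove that
  \[
   G(I)=\sum_{\gamma\in I}m(\gamma)
  \]
  by transfinite induction on $I$. This is clear if $I$ is empty. If $I$ has
  a last element $\gamma$, then $G(I)=G(I\setminus\{\gamma\})+m(\gamma)$ and
  the induction hypothesis applies. Otherwise $I$ is the increasing union of
  its proper initial segments $I'$, so $m_k(I)=\sup_{I'}m_k(I')$ for each
  $k$. Uniform convergence gives
  \[
   G(I)=\sup_{I'}G(I')=\sup_{I'}\sum_{\gamma\in I'}m(\gamma)
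       =\sum_{\gamma\in I}m(\gamma).
  \]
  Taking $I=\Gamma$ we get $m\in\ell^1_+(\Gamma)$ and $|m_k|\to|m|$. By
  dominated convergence,
  \[
   \|m_k-m\|_1=|m_k|-|m|+2\sum_{\gamma\in\Gamma}
   \max\{m(\gamma)-m_k(\gamma),0\}\to0 .\qedhere
  \]
\end{proof}

\section{Main results}

We start with the operator which will replace $J$. For $\kappa=1$, the
inequalities~\eqref{eq:U1} below would describe the duality mapping
$\partial\frac13\|\cdot\|^3$, and $\kappa$ may be taken arbitrarily close to
$1$.

\begin{theorem}\label{th:U}
  Let $X$ be any real Banach space and let $2/3\leq\kappa<1$. There is an
  operator $U:X\tos X^*$ with the following properties.
  \begin{enumerate}
  \item $U$ is maximal monotone of type (NI), its domain is $X$, and
        $U(tx)=t^2U(x)$ for $t>0$. Its inverse is a norm-continuous map
        $W:X^*\to X$, defined on all of $X^*$.
  \item For every $(x,u)\in U$,
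        \begin{equation}\label{eq:U1}
         \|x\|\leq\|u\|^{1/2},\qquad \inner{x}{u}\geq\kappa\|u\|^{3/2}.
        \end{equation}
        Consequently $\|u\|\leq\kappa^{-2}\|x\|^2$ and
        $\inner{x}{u}\geq\kappa\|x\|\,\|u\|$.
  \item $U$ is locally uniformly monotone.
  \item If $(x_k,u_k)\in U$ and $\inner{x_k-x_l}{u_k-u_l}\to0$ as
        $k,l\to\infty$, then $(x_k)$ converges in norm.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\theta:=3(1-\kappa)\in(0,1]$. Let $\Gamma$ be a dense subset of the
  unit sphere of $X$, and fix a well-ordering $\prec$ of $\Gamma$. If $X$ is
  separable, a dense sequence in its natural order will do.

  Take $u\in X^*$, $u\neq0$, and put $r:=\|u\|^{1/2}$. For $0<s<r$ the slice
  \[
   \Gamma_u(s):=\{\gamma\in\Gamma\;:\;\inner{\gamma}{u}>r^2-\theta s^2\}
  \]
  is nonempty. Let $\zeta_u(s)$ be its first element. The slices grow with
  $s$, so $\zeta_u$ is nonincreasing and its fibers are intervals. If
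  $\zeta_u(s)=\gamma$ and $s'<s$ is close to $s$, then $\gamma$ still belongs
  to the smaller set $\Gamma_u(s')$, so $\zeta_u(s')=\gamma$. Hence every
  nonempty fiber has positive length, and there are countably many of them.
  Let $m_u(\gamma)$ be the length of $\zeta_u^{-1}(\gamma)$. Then
  $m_u\in\ell^1_+(\Gamma)$ and $|m_u|=r$. We define
  \begin{equation}\label{eq:W}
   W(u):=\int_0^{r}\zeta_u(s)\,ds=\sum_{\gamma\in\Gamma}m_u(\gamma)\,\gamma .
  \end{equation}
  We also set $m_0:=0$, $W(0):=0$ and
  \[
   U:=\{(W(u),u)\;:\;u\in X^*\}.
  \]
  Directly from~\eqref{eq:W} we have $W(t^2u)=tW(u)$ for $t>0$,
  $\|W(u)\|\leq r$ and
  \[
   \inner{W(u)}{u}\geq\int_0^r(r^2-\theta s^2)\,ds=\kappa r^3 .
  \]
  This proves the homogeneity of $U$ and item 2.

  We claim that, with $V$ as in~\eqref{eq:V},
  \begin{equation}\label{eq:compl}
   \inner{\gamma}{u}\leq V_{m_u}(\gamma)\quad\forall\gamma\in\Gamma,
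   \qquad\mbox{with equality if }m_u(\gamma)>0 .
  \end{equation}
  This is trivial for $u=0$. For $u\neq0$, the set
  $I:=\{s:\zeta_u(s)\succ\gamma\}$ is an initial subinterval of $(0,r)$,
  possibly empty. Its length is $a:=m_u(\{\beta:\beta\succ\gamma\})$, so
  $V_{m_u}(\gamma)=r^2-\theta a^2$. If $a=0$, the inequality
  in~\eqref{eq:compl} is just $\inner{\gamma}{u}\leq\|u\|$. If $a>0$, then
  $\gamma\notin\Gamma_u(s)$ for $s\in I$, and the inequality follows by
  letting $s\uparrow a$. Finally, if $m_u(\gamma)>0$, then
  $\zeta_u^{-1}(\gamma)$ is an interval with left endpoint $a$. On this
  interval $\inner{\gamma}{u}>r^2-\theta s^2$, and letting $s\downarrow a$
  gives the reverse inequality. The claim is proved.

  Let $u,v\in X^*$. By~\eqref{eq:W}, \eqref{eq:compl} and $m_v\geq0$,
  \[
   \inner{W(u)-W(v)}{u}\geq\sum_{\gamma\in\Gamma}
   \big(m_u(\gamma)-m_v(\gamma)\big)V_{m_u}(\gamma).
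  \]
  Exchange $u$ and $v$, add the two inequalities and apply
  Proposition~\ref{pr:cubic}. The result is
  \begin{equation}\label{eq:key}
   \inner{W(u)-W(v)}{u-v}\geq\frac{\theta}{6}\,\rho(m_u,m_v)^3 .
  \end{equation}
  In particular $U$ is monotone. Note also that
  \begin{equation}\label{eq:lip}
   \|W(u)-W(v)\|\leq\|m_u-m_v\|_1 .
  \end{equation}

  Under the hypothesis of item 4, the sequence $(m_{u_k})$ is $\rho$-Cauchy
  by~\eqref{eq:key}. By Proposition~\ref{pr:complete} it converges in
  $\ell^1(\Gamma)$, and~\eqref{eq:lip} shows that $x_k=W(u_k)$ converges.
  This is item 4.

  For item 3, let $u_k\in U(x)$ and $(y_k,v_k)\in U$ satisfy
  $\inner{x-y_k}{u_k-v_k}\to0$. We must show that $y_k\to x$. Since
  $W(u_k)=x$ for all $k$, inequality~\eqref{eq:key} shows that $m:=m_{u_k}$
  does not depend on $k$. It also shows that $\rho(m_{v_k},m)\to0$. By
  Proposition~\ref{pr:complete}, $(m_{v_k})$ converges in $\ell^1(\Gamma)$,
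  necessarily to $m$. Hence $y_k\to x$ by~\eqref{eq:lip}.

  It remains to finish item 1. If $v_k\to u$ in norm, then $(W(v_k))$ is
  bounded, so $\inner{W(u)-W(v_k)}{u-v_k}\to0$, and $W(v_k)\to W(u)$ by item
  3. Thus $W$ is continuous. By~\eqref{eq:U1} and Proposition~\ref{pr:mb} it
  is onto, so the domain of $U$ is $X$. Suppose that
  $\inner{W(v)-x}{v-u}\geq0$ for all $v\in X^*$. Putting $v=u+tw$, dividing
  by $t$ and letting $t\downarrow0$, we get $\inner{W(u)-x}{w}\geq0$ for all
  $w\in X^*$, that is, $x=W(u)$. Therefore $U$ is maximal monotone. It
  satisfies~\eqref{eq:ni}, as one sees by taking $(y,y^*)=(W(x^*),x^*)$.
\end{proof}

Any selection of $U$ gives the following corollary. It applies in particular
to $\ell^\infty(\Gamma)$ and $\ell^\infty/c_0$.

\begin{corollary}\label{cr:strict}
  On every real Banach space there is a locally uniformly monotone, and hence
  strictly monotone, map $A:X\to X^*$ which is coercive and bounded on
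  bounded sets.
\end{corollary}

From now on $\kappa$, $U$ and $W$ are fixed as in Theorem~\ref{th:U}, whose
conclusions are all that we shall use. By~\eqref{eq:U1}, for $q\in X$ and
$u,w\in X^*$,
\begin{equation}\label{eq:coer}
 \inner{W(u)-q}{u-w}\geq
 \kappa\|u\|^{3/2}-\|q\|\,\|u\|-\|w\|\,\|u\|^{1/2}-\|q\|\,\|w\| .
\end{equation}
So, if $q$ and $w$ stay bounded and the left-hand side stays bounded above,
then $u$ stays bounded.

\begin{theorem}\label{th:res}
  Let $X$ be any real Banach space. A monotone operator $T:X\tos X^*$ is
  maximal monotone of type (NI) if and only if the inclusion
  \begin{equation}\label{eq:res}
   z^*\in T(x)+\lambda U(x-z)
  \end{equation}
  has a solution $x\in X$ for all $\lambda>0$ and $(z,z^*)\in X\times X^*$.
  The solution is unique.
\end{theorem}
\begin{proof}
  If $x$ and $y$ both solve~\eqref{eq:res}, with corresponding elements
  $u\in U(x-z)$ and $v\in U(y-z)$, then the monotonicity of $T$ gives
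  $\inner{x-y}{u-v}\leq0$. Hence $x=y$, because $U$ is strictly monotone.

  Let $T$ be maximal monotone of type (NI). The operator
  \[
   \{(x-z,\lambda^{-1}(x^*-z^*))\;:\;(x,x^*)\in T\}
  \]
  is also maximal monotone of type (NI). So it suffices to find $(x,u)\in U$
  with $(x,-u)\in T$.

  Let $h:=\Sf_T$, so that $h\geq\pi$ and $h^*\geq\pi_*$, and let
  $\varphi:=\varphi_U$. By~\eqref{eq:U1},
  \begin{align*}
   \varphi(x,w)&=\sup_{v\in X^*}\,
     \inner{x}{v}+\inner{W(v)}{w}-\inner{W(v)}{v}\\
   &\leq\sup_{t\geq0}\,\|x\|t+\|w\|t^{1/2}-\kappa t^{3/2}.
  \end{align*}
  Thus the convex function $\varphi\geq\pi$ is finite and bounded above on
  bounded sets, and therefore continuous. Moreover $\varphi^*\geq\pi_*$,
  because
  \[
   \varphi^*(v,x^{**})\geq
   \inner{W(v)}{v}+\inner{v}{x^{**}}-\varphi(W(v),v)=\inner{v}{x^{**}} .
  \]
  Apply Theorem~\ref{th:fr} on $X\times X^*$ to $h$ and
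  $g(x,x^*):=\varphi(x,-x^*)$. We obtain
  \[
   \inf_{(x,w)}\,h(x,-w)+\varphi(x,w)
   =\max_{(x^*,x^{**})}\,-h^*(x^*,x^{**})-\varphi^*(-x^*,x^{**})\leq0 .
  \]
  The expression under the infimum is the sum of the nonnegative terms
  $(h-\pi)(x,-w)$ and $(\varphi-\pi)(x,w)$. Hence there are
  $(x_k,w_k)\in X\times X^*$ such that, with $\varepsilon_k:=1/k$,
  \begin{equation}\label{eq:appr}
   (h-\pi)(x_k,-w_k)\leq\varepsilon_k,\qquad
   (\varphi-\pi)(x_k,w_k)\leq\varepsilon_k .
  \end{equation}

  Next we move these points onto the graph of $U$. The map
  $v\mapsto W(v)+W(v-w_k)$ is continuous and monotone. It is coercive
  by~\eqref{eq:U1}, since
  \[
   \inner{W(v)+W(v-w_k)}{v}\geq\kappa\|v\|^{3/2}-\|v-w_k\|^{1/2}\|w_k\| .
  \]
  Proposition~\ref{pr:mb} provides $u_k\in X^*$ with
  $x_k=W(u_k)+W(u_k-w_k)$. By~\eqref{eq:appr}, the definition of $\varphi$
  and~\eqref{eq:U1},
  \begin{align*}
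   \varepsilon_k&\geq-\inner{x_k-W(u_k)}{w_k-u_k}\\
   &=\inner{W(u_k-w_k)}{u_k-w_k}\geq\kappa\|u_k-w_k\|^{3/2}.
  \end{align*}
  Using~\eqref{eq:U1} once more, we conclude that
  \begin{equation}\label{eq:close}
   \|w_k-u_k\|\to0,\qquad \|x_k-W(u_k)\|\to0 .
  \end{equation}

  By~\eqref{eq:almost} and~\eqref{eq:appr},
  \begin{equation}\label{eq:cauchy}
   \inner{x_k-x_l}{w_k-w_l}\leq2(\varepsilon_k+\varepsilon_l),
   \qquad\forall k,l .
  \end{equation}
  For $l=1$ this reads $\inner{W(u_k)-q_k}{u_k-w_k'}\leq4$, where the
  sequences $q_k:=x_1-x_k+W(u_k)$ and $w_k':=w_1-w_k+u_k$ are bounded
  by~\eqref{eq:close}. So $(u_k)$ is bounded by~\eqref{eq:coer}, and then so
  are $(W(u_k))$, $(x_k)$ and $(w_k)$. Now~\eqref{eq:close},
  \eqref{eq:cauchy} and the monotonicity of $U$ yield
  \[
   \inner{W(u_k)-W(u_l)}{u_k-u_l}\to0\qquad\mbox{as }k,l\to\infty .
  \]
  By item 4 of Theorem~\ref{th:U} and~\eqref{eq:close}, both $(W(u_k))$ and
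  $(x_k)$ converge in norm to some $x\in X$.

  Choose a subnet along which $(u_k)$, and hence also $(w_k)$, converges
  weak-star to some $u\in X^*$. For $(y,v)\in U$ and $(y',y^*)\in T$ we have,
  by monotonicity and by~\eqref{eq:almost} respectively,
  \[
   \inner{W(u_k)-y}{u_k-v}\geq0,\qquad
   \inner{x_k-y'}{-w_k-y^*}\geq-2\varepsilon_k .
  \]
  In each product the first factor converges in norm, while the second is
  bounded and converges weak-star along the subnet. So we may pass to the
  limit. The maximality of $U$ and $T$ gives $(x,u)\in U$ and $(x,-u)\in T$,
  as required.

  Conversely, suppose that~\eqref{eq:res} is always solvable. Let $(z,z^*)$
  be monotonically related to $T$. Take $(x,x^*)\in T$ and $u\in U(x-z)$ with
  $z^*=x^*+u$. Then
  \[
   0\leq\inner{x-z}{x^*-z^*}=-\inner{x-z}{u}\leq-\kappa\|u\|^{3/2}.
  \]
  Hence $u=0$ and $x=z$, so that $(z,z^*)\in T$. Thus $T$ is maximal. Given
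  $(z^*,z^{**})\in X^*\times X^{**}$ and $\lambda>0$, take $(x,x^*)\in T$ and
  $u\in U(x)$ with $z^*=x^*+\lambda u$. Then
  \[
   \inner{x^*-z^*}{x-z^{**}}=\lambda\big(\inner{u}{z^{**}}-\inner{x}{u}\big)
   \leq\lambda\sup_{t\geq0}\big(\|z^{**}\|t-\kappa t^{3/2}\big).
  \]
  Letting $\lambda\downarrow0$ we obtain~\eqref{eq:ni}.
\end{proof}

For $T$ maximal monotone of type (NI), we denote the solution
of~\eqref{eq:res} by
\[
 R^T_\lambda(z,z^*)
\]
and call $R^T_\lambda:X\times X^*\to X$ the \emph{resolvent} of $T$. We say
that $T_k\to T$ \emph{in the sense of graphs} if each point of $T$ is the norm
limit of a sequence $(y_k,y_k^*)\in T_k$. When $T$ is maximal monotone and the
$T_k$ are monotone, this is the same as Painlev\'e--Kuratowski convergence.
The next result establishes the continuity of resolvents and extends Attouch's
theorem to all Banach spaces.

\begin{theorem}\label{th:cont}
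  Let $X$ be any real Banach space, and let $T,T_1,T_2,\dots$ be maximal
  monotone of type (NI). The following are equivalent:
  \begin{enumerate}
  \item $T_k\to T$ in the sense of graphs;
  \item $R^{T_k}_{\lambda_k}(z_k,z_k^*)\to R^T_\lambda(z,z^*)$ in norm,
        whenever $(\lambda_k,z_k,z_k^*)\to(\lambda,z,z^*)$ in
        $(0,\infty)\times X\times X^*$;
  \item $R^{T_k}_\lambda\to R^T_\lambda$ pointwise in norm, for some
        $\lambda>0$.
  \end{enumerate}
  In particular, $(\lambda,z,z^*)\mapsto R^T_\lambda(z,z^*)$ is
  norm-continuous.
\end{theorem}
\begin{proof}
  Assume item 1. Let $x:=R^T_\lambda(z,z^*)$ and
  $x_k:=R^{T_k}_{\lambda_k}(z_k,z_k^*)$. There are $u,u_k\in X^*$ such that
  \[
   x-z=W(u),\quad z^*-\lambda u\in T(x),\qquad
   x_k-z_k=W(u_k),\quad z_k^*-\lambda_ku_k\in T_k(x_k).
  \]
  Choose $(y_k,y_k^*)\in T_k$ converging to $(x,z^*-\lambda u)$, and put
  \[
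   q_k:=y_k-z_k\to W(u),\qquad w_k:=\lambda_k^{-1}(z_k^*-y_k^*)\to u .
  \]
  The monotonicity of $T_k$ gives $\inner{W(u_k)-q_k}{u_k-w_k}\leq0$.
  By~\eqref{eq:coer}, the sequences $(u_k)$ and $(W(u_k))$ are bounded. We
  may therefore replace $(q_k,w_k)$ by its limit at the cost of an error
  which tends to zero, and so
  \[
   0\leq\inner{W(u_k)-W(u)}{u_k-u}\to0 .
  \]
  Since $U$ is locally uniformly monotone, $W(u_k)\to W(u)$. Hence
  $x_k\to x$, which is item 2.

  Item 3 is a special case of item 2. Assume item 3, and let $(x,x^*)\in T$.
  As $0\in U(0)$, we have $R^T_\lambda(x,x^*)=x$, so
  $x_k:=R^{T_k}_\lambda(x,x^*)\to x$. There are $u_k\in U(x_k-x)$ with
  $(x_k,x^*-\lambda u_k)\in T_k$, and
  $\|u_k\|\leq\kappa^{-2}\|x_k-x\|^2\to0$. This proves item 1.

  For the last assertion, take $T_k=T$.
\end{proof}

We return to convex representations. Marques Alves and Svaiter~\cite{MASvBR}
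proved that a point where $h$ nearly equals $\pi$ is close to the operator
represented by $h$. The resolvent finds the nearby point of the domain in a
continuous way.

\begin{corollary}\label{cr:br}
  Let $h$ be convex and l.s.c.\ on $X\times X^*$, with $h\geq\pi$ and
  $h^*\geq\pi_*$. Let $T:=\{h=\pi\}$ and $\lambda>0$. Then the map
  $R^T_\lambda$ is continuous, and if
  $h(z,z^*)\leq\inner{z}{z^*}+\varepsilon$, then $x:=R^T_\lambda(z,z^*)$ and
  some $x^*\in T(x)$ satisfy
  \[
   \|x-z\|\leq\Big(\frac{\varepsilon}{\kappa\lambda}\Big)^{1/3},\qquad
   \|x^*-z^*\|\leq\lambda\Big(\frac{\varepsilon}{\kappa\lambda}\Big)^{2/3}.
  \]
\end{corollary}
\begin{proof}
  By Theorem~\ref{th:mas}, $T$ is maximal monotone of type (NI), and
  $h\in\F_T$. Continuity follows from Theorem~\ref{th:cont}. Write
  $z^*=x^*+\lambda u$ with $x^*\in T(x)$ and $u\in U(x-z)$. Since
  $\varphi_T\leq h$,
  \[
   \lambda\kappa\|u\|^{3/2}\leq\lambda\inner{x-z}{u}
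   =-\inner{x-z}{x^*-z^*}\leq(\varphi_T-\pi)(z,z^*)\leq\varepsilon .
  \]
  Now use $\|x-z\|\leq\|u\|^{1/2}$ and $\|x^*-z^*\|=\lambda\|u\|$.
\end{proof}

In a non-reflexive space, a closed convex set need not have nearest points.
If nearest points are defined through $U$, they always exist and are unique.

\begin{corollary}\label{cr:proj}
  Let $C\subset X$ be nonempty, closed and convex. For each $z\in X$ there is
  exactly one point $x=P_C(z)\in C$ such that some $u\in U(x-z)$ satisfies
  \[
   \inner{y-x}{u}\geq0,\qquad\forall y\in C .
  \]
  The map $P_C$ is a continuous retraction of $X$ onto $C$, and
  $\|P_C(z)-z\|\leq\kappa^{-1}\dist(z,C)$.
\end{corollary}
\begin{proof}
  The normal cone operator $N_C=\partial\delta_C$ is represented by
  $h(x,x^*)=\delta_C(x)+\delta_C^*(x^*)$, and the Fenchel--Young inequality
  gives $h\geq\pi$ and $h^*\geq\pi_*$. So $N_C$ is maximal monotone of type
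  (NI), and $P_C=R^{N_C}_1(\cdot,0)$ is well defined and continuous. For
  $y\in C$,
  \[
   \kappa\|x-z\|\,\|u\|\leq\inner{x-z}{u}\leq\inner{y-z}{u}
   \leq\|y-z\|\,\|u\| .
  \]
  As $u=0$ implies $x=z$, the estimate follows. It shows that $P_C$ fixes the
  points of $C$.
\end{proof}

Continuity also makes fixed point methods available, so that perturbations
which are not monotone can be treated.

\begin{corollary}\label{cr:schauder}
  Let $T$ be maximal monotone of type (NI). Let $K:X\to X^*$ be continuous,
  map bounded sets to relatively compact sets, and satisfy
  $\|K(x)\|/\|x\|^2\to0$ as $\|x\|\to\infty$. Then $T+\lambda U+K$ is onto
  for every $\lambda>0$.
\end{corollary}
\begin{proof}
  Fix $(y,y^*)\in T$. For $w\in X^*$ let $x:=R^T_\lambda(0,w)$, let
  $u\in U(x)$ satisfy $w-\lambda u\in T(x)$, and put
  $t:=\|u\|^{1/2}\geq\|x\|$. The monotonicity of $T$ gives
  \[
   \lambda\kappa t^3\leq\lambda\inner{x}{u}
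   \leq\lambda\|y\|t^2+(t+\|y\|)\|w-y^*\| .
  \]
  So either $t\leq2\|y\|/\kappa$ or $t^2\leq4\|w-y^*\|/(\lambda\kappa)$.
  Hence $\|R^T_\lambda(0,w)\|\leq c\,(1+\|w\|^{1/2})$ for a constant $c$
  independent of $w$.

  Given $z^*\in X^*$, it follows that the map
  $x\mapsto R^T_\lambda(0,z^*-K(x))$ sends a sufficiently large closed ball
  into itself. By Theorem~\ref{th:cont}, this map is continuous and the image
  of the ball is relatively compact. Schauder's theorem gives a fixed point
  $x$, and then $z^*\in T(x)+\lambda U(x)+K(x)$.
\end{proof}

We close by showing that the natural strengthenings of these results are false
in general. As explained in the introduction, $U$ cannot be a subdifferential
unless $X$ is reflexive.

Nor can $U$ always be single-valued and continuous. Suppose that
$A:X\to X^*$ is continuous and that $A+N_Y$ is onto for every closed subspace
$Y$, as Theorem~\ref{th:res} would require. Then
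$Y^*=\{A(y)|_Y:y\in Y\}$. So every separable subspace of $X$ has a separable
dual, which means that $X$ is an Asplund space.

Finally, local uniform monotonicity cannot be improved to uniform monotonicity
on the unit ball $B$. The next proposition applies, for instance, to $c_0$ and
$\ell^1$.

\begin{proposition}\label{pr:sharp}
  Suppose that $X$ has a subspace $2$-isomorphic to $\ell^1_d$ for every $d$.
  Then every bounded map $A:B\to X^*$ satisfies
  \[
   \inf\{\inner{x-y}{A(x)-A(y)}\;:\;x,y\in B,\ \|x-y\|\geq1/2\}\leq0 .
  \]
\end{proposition}
\begin{proof}
  Fix $n\geq1$ and put $N:=4n$ and $Q:=\{0,1\}^N$. Let $a^i$ be the point
  obtained from $a\in Q$ by changing the $i$-th coordinate, and let $P$ be
  the transition matrix of the simple random walk on $Q$. Define probability
  vectors
  \[
   f(a):=\frac1n\sum_{k=0}^{n-1}P^k(a,\cdot)\in\ell^1(Q).
  \]
  The sum telescopes when we average over neighbours, so
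  \[
   \Big\|f(a)-\frac1N\sum_{i=1}^Nf(a^i)\Big\|_1\leq\frac2n .
  \]
  In fewer than $n$ steps, a given coordinate is changed with probability at
  most $1/4$. Hence the set $\{b:b_i=a_i\}$ has $f(a)$-mass at least $3/4$
  and $f(a^i)$-mass at most $1/4$, and therefore $\|f(a)-f(a^i)\|_1\geq1$.

  Take a linear map $L:\ell^1(Q)\to X$ with
  $\frac12\|m\|_1\leq\|Lm\|\leq\|m\|_1$, and let $x_a:=Lf(a)\in B$. Then
  $\|x_a-x_{a^i}\|\geq1/2$. By symmetry, the mean of
  $\inner{x_a-x_{a^i}}{A(x_a)-A(x_{a^i})}$ over all $a$ and $i$ is twice the
  mean of $\inner{x_a-x_{a^i}}{A(x_a)}$. So it is at most
  $(4/n)\sup_B\|A\|$, and $n$ is arbitrary.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr:cubic}}\label{ap:a}

\begin{proof}[Proof of Proposition~\ref{pr:cubic}]
  We have $\rho(m,m')\leq\|m-m'\|_1$ and
  \[
   \|V_m-V_{m'}\|_\infty\leq2(|m|+|m'|)\|m-m'\|_1 .
  \]
  So both sides of the inequality are continuous for the norm of
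  $\ell^1(\Gamma)$, and we may assume that $m$ and $n$ vanish outside a
  finite set $\gamma_1\prec\dots\prec\gamma_k$. For $0\leq i\leq k$ put
  \[
   a_i:=\sum_{j>i}m(\gamma_j),\quad b_i:=\sum_{j>i}n(\gamma_j),\quad
   c_i:=a_i+b_i,\quad d_i:=a_i-b_i .
  \]
  Then $c_k=d_k=0$ and $\rho(m,n)=\max_i|d_i|$. For $1\leq i\leq k$,
  \[
   m(\gamma_i)-n(\gamma_i)=d_{i-1}-d_i,\qquad
   V_m(\gamma_i)-V_n(\gamma_i)=c_0d_0-\theta c_id_i,
  \]
  and, because $m$ and $n$ are nonnegative,
  \begin{equation}\label{eq:ap.c}
   c_{i-1}-c_i=m(\gamma_i)+n(\gamma_i)\geq|d_{i-1}-d_i| .
  \end{equation}
  The sum to be estimated is therefore
  \[
   E:=c_0d_0^2-\theta\sum_{i=1}^kc_id_i(d_{i-1}-d_i).
  \]
  Expanding the right-hand side verifies the identity
  \[
   -2c_id_i(d_{i-1}-d_i)=c_i(d_{i-1}-d_i)^2+(c_{i-1}-c_i)d_{i-1}^2
   +\big(c_id_i^2-c_{i-1}d_{i-1}^2\big).
  \]
  The last terms telescope to $-c_0d_0^2$, so
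  \[
   E=\Big(1-\frac\theta2\Big)c_0d_0^2+\frac\theta2\sum_{i=1}^k
   \Big[c_i(d_{i-1}-d_i)^2+(c_{i-1}-c_i)d_{i-1}^2\Big].
  \]
  Dropping nonnegative terms and using~\eqref{eq:ap.c}, we get
  \begin{equation}\label{eq:ap.E}
   E\geq\frac\theta2\sum_{i=1}^kd_{i-1}^2\,|d_{i-1}-d_i| .
  \end{equation}
  On the other hand, the convexity of $t\mapsto|t|^3$ gives
  \[
   |d_{i-1}|^3-|d_i|^3\leq3d_{i-1}^2\,|d_{i-1}-d_i| .
  \]
  Sum this over $i>j$ and use $d_k=0$ and~\eqref{eq:ap.E}. We obtain
  $|d_j|^3\leq6E/\theta$ for every $j$, which is the assertion.
\end{proof}

\section{Proof of Proposition~\ref{pr:mb}}\label{ap:b}

\begin{proof}[Proof of Proposition~\ref{pr:mb}]
  Subtracting a constant from $A$ preserves the hypotheses, so it is enough
  to find a zero of $A$. Choose $r>0$ such that $\inner{Au}{u}>0$ whenever
  $\|u\|\geq r$. Let $E\subset X^*$ be a finite-dimensional subspace. By
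  Brouwer's theorem there is $u_E\in E$ with $\|u_E\|\leq r$ and
  $\inner{Au_E}{v}=0$ for all $v\in E$. By monotonicity,
  $\inner{Av}{v-u_E}\geq0$ for all $v\in E$. Hence the sets
  \[
   C_v:=\{u\in X^*\;:\;\|u\|\leq r,\ \inner{Av}{v-u}\geq0\},\qquad v\in X^*,
  \]
  have the finite intersection property. They are weak-star compact, because
  $Av\in X$, so they have a common point $u$. Putting $v=u+tw$, dividing by
  $t$ and letting $t\downarrow0$, we get $\inner{Au}{w}\geq0$ for all
  $w\in X^*$. Thus $Au=0$.
\end{proof}

\end{document}
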